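\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\Ga{\Gamma}
\def\om{\omega}\def\la{\lambda}\def\La{\Lambda}\def\Si{\Sigma}
\def\C{\mathbb C}\def\D{\mathbb D}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cD{\mathcal D}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\cZ{\mathcal Z}\def\M{\mathfrak M}
\def\fb{\mathfrak b}\def\fbb{\mathfrak{bb}}
\def\prt{\partial}\def\eset{\emptyset}
\def\lr#1{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PD}{PD}
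\DeclareMathOperator{\core}{core}

\begin{document}

\title{Unordered Insertions and a Short Proof of\\
Chen's Theorems on Open GW-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
X.~Chen's geometric version of the Solomon-Tukachinsky disk counts rests on two theorems.
The first says that three definitions of these counts agree and are invariant under
pseudo-isotopy; the second lists their basic properties.
We give a short proof of both over an arbitrary commutative ring.
Boundary constraints are treated as commuting operations on families of unmarked disks.
One boundary computation and one counting identity then yield all of the statements.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a compact symplectic manifold $(X,\om)$ of dimension $2n$, where $n\ge3$ is odd,
a connected compact Lagrangian $Y\subset X$ with a relative OSpin-structure,
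and a commutative ring $R$ with~1.
Write $\mu$ for the Maslov index, $w_2\in H^2(X;\Z_2)$ for the background class of
the OSpin-structure, and $q_Y\colon H_2(X;\Z)\to H_2(X,Y;\Z)$ for the natural map.
We assume that no sphere class $B$ and no disk class $\be$ of positive area satisfy
\begin{equation}\label{pos_e}
3-n\le \lr{c_1(X,\om),B}<0 \qquad\text{or}\qquad 3-n\le\mu(\be)\le0.
\end{equation}

Counts of holomorphic disks in $(X,Y)$ can jump when a disk breaks in two.
For $n=3$, K.~Fukaya \cite{Fu2} compensated for this with the bounding chains of \cite{FOOO},
and J.-Y.~Welschinger \cite{We} with linking numbers.
J.~Solomon and S.~Tukachinsky \cite{ST2,ST3} treated higher dimensions using
$A_\infty$-algebras of differential forms;
A.~Hirschi and K.~Hugtenburg \cite{HH} have since removed their regularity assumptions.
These higher-dimensional theories have real coefficients.
X.~Chen \cite{Ch1} replaced the forms by pseudocycles and obtained counts in any ring $R$
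under the assumption above.
Her main results, Theorems~2.7 and~2.9 of \cite{Ch1}, are
Theorems~\ref{inv_thm} and~\ref{main_thm} below.

The proof in \cite{Ch1} keeps boundary marked points in cyclic order, as an $A_\infty$-algebra does.
It cancels codimension one strata four times
(Lemmas~3.1 and~3.3, Section~3.2, and Proposition~4.1 there),
each time with its own indexing and signs.
The divisor and wall-crossing relations require further arguments.

Our starting point is that the order can be forgotten.
Asking the boundary of a disk to meet a chain of odd codimension in $Y$ changes the dimension
of a family of disks by an even number.
Such conditions therefore commute, and we may sum over sets of them instead of sequences.
For each choice $\al$ of a degree and constraints, this gives one family $\cZ_\al$ of unmarked disks.
Its boundaries sweep out a chain $\fbb_\al$ in $Y$, and the disks themselves a chain $\cO_\al$ in $X$,
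once constant disks are included.
A single cancellation shows that
\begin{equation}\label{intro_e}
\prt\,\fbb_\al=0 \qquad\text{and}\qquad \prt\,\cO_\al=\Si_\al-c_\al Y,
\end{equation}
where $c_\al$ is the degree of $\fbb_\al$ and $\Si_\al$ is swept out by spheres meeting $Y$.
The disk counts are the intersection numbers of these two chains with one further constraint.
Invariance, wall-crossing, and the relation with closed invariants are read off from \eqref{intro_e}.
The agreement of the three definitions and the divisor relation are instances of
one counting identity, Lemma~\ref{count_lmm}.

The ingredients have precedents.
For $n=3$, unordered boundary points appear in Chen's sequel \cite{Ch2}, and
V.~Iacovino \cite{Ia} builds the disk potential from Wilson loops in abelian Chern-Simons theory.
Fukaya \cite{Fu1} describes the boundary of a disk moduli space by a loop bracket.
The second identity in \eqref{intro_e} is a geometric counterpart of the closedness of
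the relative potential of \cite{ST3}.
Lemma~\ref{count_lmm} expresses the familiar fact that the superpotential is stationary at
a bounding chain \cite{Fu2,ST3}.
The contribution of this paper is to derive both theorems from these two statements alone.

We use the definitions of \cite{Ch1}, but none of its lemmas.
We take as given the standard analysis needed for the counts to be defined
(Section~\ref{not_subs}) and three published facts about orientations of
Cauchy-Riemann operators (Section~\ref{ms_subs}).

\begin{rmk}\label{torsion_rmk}
Our property \ref{ogw7} says that the invariants with at least two boundary points annihilate
$[Y]_X\in H_n(X;R)$.
In \cite{Ch1}, they are asserted to vanish whenever $[Y]_X\neq0$.
The proof there shows that they annihilate $\lr{\ga_0,[Y]_X}$ for each $\ga_0$ and
then cancels this factor, which is valid over a field but not over every ring.
Our statement gives the vanishing in all cases that this argument reaches.
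If $[Y]_X$ is nonzero but is killed by a nonzero element of $R$,
neither proof gives the vanishing, and we do not claim it.
\end{rmk}

\section{Setup and main statements}

\subsection{Notation and terminology}\label{not_subs}

Let $I$ be either a point or $[0,1]$, and put $X_I=I\times X$ and $Y_I=I\times Y$.
The two cases are treated together.

A \textsf{$d$-chain} in an oriented manifold $M$ is a finite $R$-linear combination of smooth maps
from oriented $d$-manifolds, possibly with boundary,
whose limit sets are covered by images of manifolds of dimension less than $d$.
It is a \textsf{bordered pseudocycle} if dimension $d-2$ suffices; we apply $\prt$ only to these.
If $I=[0,1]$, then $\prt P$ omits the restrictions $P|_0$ and $P|_1$ to the endpoints.
We write $P\cap A$ for the transverse fiber product of two chains in $M$.
Orientations are fixed by
\begin{equation}\label{or_e}
\begin{aligned}
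TA\oplus N_A&=TM, &\qquad T(P\cap A)\oplus N_A&=TP,\\
T(\prt P)\oplus\R\nu&=TP, & \R\prt_t\oplus T(P|_t)&=TP,
\end{aligned}
\end{equation}
where $\nu$ is the outer normal.
If $A$ is not an immersion, $N_A$ is the virtual space $TM\ominus TA$.
Restriction to an endpoint commutes with $\cap$. Since $N_{\prt A}=\R\nu\oplus N_A$,
\begin{equation}\label{leib_e}
\prt(P\cap A)=(-1)^{\codim A}\,\prt P\cap A+P\cap\prt A,\qquad
P\cap A=(-1)^{\codim P\,\codim A}A\cap P.
\end{equation}
Let $\#P$ be the signed sum of the coefficients of a 0-chain, and $P\cdot A=\#(P\cap A)$.
A one-dimensional bordered pseudocycle $C$ is compact, so
\begin{equation}\label{stokes_e}
\#\prt C=0\quad\text{if $I$ is a point},\qquad
\#\prt C=\#C|_0-\#C|_1\quad\text{if $I=[0,1]$}.
\end{equation}

An equality of chains will mean that both sides have the same intersection number with
every generic chain of complementary dimension.
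This is all that we use of the boundary conditions imposed in \cite{Ch1}.
Equalities are preserved by pushforwards and, by associativity, by generic fiber products.
A chain that factors through a manifold of smaller dimension is \textsf{thin}; it equals~0.
Intersection with generic simplices assigns a homology class to each chain with zero boundary,
and this class vanishes for boundaries.

A \textsf{triple} $\al=(\be,K,L)$ consists of a class $\be\in H_2(X,Y;\Z)$,
with $\om(\be)>0$ or $\be=0$, and two finite sets of \textsf{constraints}.
The elements of $K$ are points of $Y$, or paths from end to end of $Y_I$ if $I=[0,1]$;
we call them points in both cases.
The elements of $L$ are bordered pseudocycles $\Ga$ in $X_I$ of even codimension with $\prt\Ga=0$.
Those of codimension $n+1$ are required to miss $Y_I$, which is automatic if $I$ is a point.
Triples with disjoint constraints are added componentwise, and
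$\al'\prec\al$ means that $\al=\al'+\al''$ with $\al''\ne0$.
We abbreviate $(0,\{p\},\eset)$ by $p$ and $(0,\eset,\{\Ga\})$ by $\Ga$. The number
$$\dim\al=\mu(\be)+n-3-(n-1)|K|-\sum_{\Ga\in L}(\codim\Ga-2)$$
is even, and $\dim(\al_1+\al_2)=\dim\al_1+\dim\al_2-(n-3)$.

Let $J$ be a generic family of $\om$-compatible almost complex structures over $I$.
For $\be\neq0$, the unmarked simple $J$-holomorphic disks of degree $\be$ form
a manifold $\cM(\be)$ over $I$ of dimension $\mu(\be)+n-3+\dim I$.
By \eqref{pos_e}, all nonconstant disks and spheres have positive Maslov index.
The usual transversality, compactness, and gluing theorems \cite{MS,La,FOOO} give
two degenerations of codimension one, which we attach to $\cM(\be)$ as its boundary:
\begin{itemize}[itemsep=0pt]
\item \textsf{nodal disks}, made of two distinct simple disks joined at a boundary point;
\item \textsf{collapsed disks}, which are simple spheres with a marked point on $Y$.
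\end{itemize}
After marked points and constraints are added, the remaining degenerations
(non-simple configurations, sphere bubbles, further nodes, a marked point at a node)
contribute only limit sets of codimension at least two.
This is the analytic setting of \cite[Section~2.1]{Ch1}.
As there, all data are generic, so that the fiber products below are transverse.

Let $\M_{m,l}(\be)$ be the space of such disks, or of constant disks if $\be=0$,
with $m$ distinct boundary points in counterclockwise order and $l$ distinct interior points.
It is empty in the unstable cases. All of these spaces are oriented in Section~\ref{ms_subs}.

\subsection{Bounding chains}

Let $\cD(\al)$ be the set of tuples $\eta=(\be_0,L_0;\al_1,\ldots,\al_m)$ with $m\ge0$,
$0\neq\al_i\prec\al$, and
\begin{equation}\label{split_e}
\al=(\be_0,\eset,L_0)+\al_1+\dots+\al_m.
\end{equation}
We call $(\be_0,\eset,L_0)$ the \textsf{core} and the $\al_i$ the \textsf{legs}.
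Given chains $\fb_{\al'}$ in $Y_I$ for $\al'\prec\al$, set
\begin{align*}
W_\eta&=\epsilon_m\,\M_{m,|L_0|}(\be_0)\times_{\rm fb}(\fb_{\al_1},\ldots,\fb_{\al_m};L_0),\\
W^+_\eta&=\epsilon_m\,\M_{m+1,|L_0|}(\be_0)\times_{\rm fb}(\fb_{\al_1},\ldots,\fb_{\al_m};L_0).
\end{align*}
Here the last $m$ boundary points are constrained by the $\fb_{\al_i}$ and the interior points by $L_0$.
The orientation of $\times_{\rm fb}$ is recalled in Section~\ref{fp_subs}.
The sign $\epsilon_m$ is $(-1)^m$ if $I$ is a point and $(-1)^{\binom m2}$ if $I=[0,1]$.
Evaluation at the free boundary point gives a chain in $Y_I$,
$$\fbb_\al=\sum_{\eta\in\cD(\al)}W_\eta^+,\qquad \codim\fbb_\al=n-1-\dim\al.$$

\begin{dfn}[{\cite[Definitions 2.1--2.3, Remark 2.6]{Ch1}}]
A \textsf{bounding chain} on $\al$ is a collection $(\fb_{\al'})_{\al'\prec\al}$ of
bordered pseudocycles in $Y_I$, finitely many of them nonempty,
of odd codimensions $n-2-\dim\al'$, such that
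\begin{enumerate}[label=(BC\arabic*),leftmargin=*,itemsep=0pt]
\item\label{bc1} $\fb_p=p$ for $p\in K$, and every other $\fb_{\al'}$ is empty unless
$0\le\dim\al'\le n-3$ and $\al'$ contains a constraint;
\item\label{bc2} $\prt\fb_{\al'}=\fbb_{\al'}$ if $0\le\dim\al'\le n-3$.
\end{enumerate}
Two bounding chains over a point are \textsf{pseudo-isotopic} if they are,
together with their triples and almost complex structures,
the restrictions to the endpoints of a bounding chain over $[0,1]$.
\end{dfn}

A bounding chain on $\al$ restricts to one on each $\al'\prec\al$.

\subsection{Definitions of open Gromov-Witten invariants}

Let $I$ be a point and fix a bounding chain on $\al=(\be,K,L)$.
If $\dim\al=n-1$, then $\fbb_\al$ has a degree by Proposition~\ref{bdry_prp}.
If $\dim\al=0$, there are three disk counts. For $p\in K$ and $\Ga\in L$, they are
\begin{gather}
\lr\al_p=\deg\fbb_{\al-p},\qquad
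\lr\al_\Ga=\sum_{\eta\in\cD(\al),\ \Ga\in L_0}\frac{\#W_\eta}{\max(m,1)},\label{counts_e}\\
\lr\al=\sum_{\eta\in\cD(\al)}\frac{1-m/2}{\max(m,1)}\,\#W_\eta+\frac12\sum_{p\in K}\lr\al_p.
\label{star_e}
\end{gather}
These are $\lr L^{\om,\mathfrak{os}}_{\be;K-\{p\}}$, $\lr{L-\{\Ga\}}^\Ga_{\be;K}$,
and $\lr L^*_{\be;K}$ in \cite{Ch1}. They are set to zero if $\dim\al\ne0$.
Over a general ring, the fractions are interpreted by first collecting equal terms,
as in \cite[Remark~2.8]{Ch1}; the resulting formulas \eqref{ga_e} and \eqref{euler_e} have no denominators.
Collapsed disks are ruled out by the condition
\begin{equation}\label{nosph_e}
K\neq\eset\qquad\text{or}\qquad \be\notin q_Y\big(H_2(X;\Z)\big).
\end{equation}

\begin{thm}\label{inv_thm}\leavevmode
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0pt]
\item\label{inv_it} If $\dim\al=n-1$, pseudo-isotopic bounding chains give the same number $\deg\fbb_\al$.
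If $\dim\al=0$ and \eqref{nosph_e} holds, they give the same numbers $\lr\al$ and $\lr\al_\Ga$.
\item\label{eq_it} For every bounding chain, $\lr\al_p=\lr\al$ for all $p\in K$ and
$\lr\al_\Ga=\lr\al$ for all $\Ga\in L$.
\end{enumerate}
\end{thm}

The connectedness of $Y$ serves here only to make the degree a single number.
Without it, the proof below applies with degrees taken over each component.

\subsection{Properties of open Gromov-Witten invariants}

Let $\widehat H^{2*}$ be the sum of $H^{n+1}(X,Y;R)$ and the groups $H^{2j}(X;R)$ with $2j\neq n+1$.
Its homogeneous elements are dual to pseudocycles in $X-Y$ and in $X$, respectively \cite{Zi}.
The standing hypothesis of \cite[Theorem~2.9]{Ch1} is that $(\be,k)$ is \textsf{admissible}:
the generic triples $\al=(\be,K,L)$ with $|K|=k$ satisfy \eqref{nosph_e} and carry bounding chains,
and $\lr\al$ depends only on the classes $\ga_1,\ldots,\ga_l\in\widehat H^{2*}$ dual to the elements of $L$.
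We then write
$$\lr{\ga_1,\ldots,\ga_l}_{\be,k}=\lr\al.$$
By \cite[Propositions~2.4, 2.5]{Ch1}, which we do not use,
\eqref{nosph_e} suffices for this if $Y$ is an $R$-homology sphere.

Let $\Delta\subset X$ be a small $n$-ball crossing $Y$ once and oriented as $N_Y$, and let
$\ga^\circ\in H^{n+1}(X,Y;R)$ be dual to $\prt\Delta$.
Denote the closed genus~0 invariants by $\lr{\cdots}_B^X$.
The sign of $\lr{\PD[Y]_X,\ga_0,\ldots}^X_B$ is fixed by first cutting the moduli space down by $Y$,
as in \eqref{or_e}; thus $\lr{\PD[Y]_X,\ga_0,1}^X_0=\lr{\ga_0,[Y]_X}$.

\begin{thm}\label{main_thm}
For admissible $(\be,k)$, the numbers $\lr{\ga_1,\ldots,\ga_l}_{\be,k}$ define
symmetric multilinear functionals on $\widehat H^{2*}$, and the following hold.
\begin{enumerate}[label=(OGW\arabic*),leftmargin=*,itemsep=2pt]
\item\label{ogw1} They vanish unless $\mu(\be)+n-3=(n-1)k+\sum_i(\deg\ga_i-2)$.
\item\label{ogw2} $\lr{\ga_1,\ldots,\ga_l}_{0,k}$ is $\lr{\ga_1,{\rm pt}}$ for $(k,l)=(1,1)$ and 0 otherwise.
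\item\label{ogw3} $\lr{1,\ga_2,\ldots,\ga_l}_{\be,k}$ is 1 for $(\be,k,l)=(0,1,1)$ and 0 otherwise.
\item\label{ogw4} $\lr{\ga_0|_X,\ga_1,\ldots,\ga_l}_{\be,k}=\lr{\ga_0,\be}\lr{\ga_1,\ldots,\ga_l}_{\be,k}$
for $\ga_0\in H^2(X,Y;R)$.
\item\label{ogw5} $\lr{\ga^\circ,\ga_1,\ldots,\ga_l}_{\be,k}=\lr{\ga_1,\ldots,\ga_l}_{\be,k+1}$
whenever the right side is defined.
\item\label{ogw6} For $k=1$ and $\ga_0\in H^n(X;R)$,
$$\lr{\ga_0,[Y]_X}\lr{\ga_1,\ldots,\ga_l}_{\be,1}
=\sum_{B\in q_Y^{-1}(\be)}\!\!(-1)^{\lr{w_2,B}}\lr{\PD[Y]_X,\ga_0,\ga_1|_X,\ldots,\ga_l|_X}^X_B.$$
\item\label{ogw7} For $k\ge2$, $\lr{\ga_1,\ldots,\ga_l}_{\be,k}\,[Y]_X=0$ in $H_n(X;R)$.
In particular, the invariant vanishes if $[Y]_X$ has trivial annihilator,
for example if $R$ is a field and $[Y]_X\ne0$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{inv_thm}}

Fix a bounding chain on $\al$ over $I$.
The only orientation statements needed are Lemmas~\ref{fp_lmm} and~\ref{bubble_lmm},
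whose proofs do not depend on this section.

\subsection{Unordered insertions}

A \textsf{family of disks} is a linear combination $P$ of oriented manifolds mapping to the spaces $\cM(\be)$.
Its \textsf{sweep} $P^S$ consists of a disk of $P$ together with a point on its boundary.
In the sweep $P^D$, the point may lie anywhere on the disk. Nodes are excluded in both cases.
We orient the sweeps as $TP\oplus TS^1$ and $TP\oplus T\D$.
Evaluation at the point maps them to $Y_I$ and $X_I$.
Since $T\D=\R\nu\oplus TS^1$,
\begin{equation}\label{sweep_e}
\prt(P^S)=-(\prt P)^S,\qquad \prt(P^D)=(\prt P)^D-P^S.
\end{equation}
For a chain $A$ in $Y_I$ and $\Ga\in L$, define the \textsf{insertions}
$$P*A=P^S\cap A,\qquad P*\Ga=P^D\cap\Ga,$$
regarded again as families of disks.
They add $TS^1\ominus N_A$ and $T\D\ominus N_\Ga$ to $TP$.
These summands have even rank for $A=\fb_{\al'}$ and for every $\Ga$.
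Hence \emph{inserting $\fb_{\al'}$ or $\Ga$ commutes, without sign, with every other insertion and with sweeping}.
By \eqref{leib_e} and \eqref{sweep_e},
\begin{equation}\label{ins_e}
\prt(P*\fb_{\al'})=(\prt P)*\fb_{\al'}+P*\prt\fb_{\al'},\qquad
\prt(P*\Ga)=(\prt P)*\Ga-P*(Y_I\cap\Ga).
\end{equation}

Define a family of dimension $\dim\al+\dim I$ by
$$\cZ_\al=\sum\cM(\be_0)*\Ga_1*\dots*\Ga_r*\fb_{\al_1}*\dots*\fb_{\al_m}.$$
The sum runs over the splittings \eqref{split_e} with $\be_0\neq0$, $L_0=\{\Ga_1,\ldots,\Ga_r\}$,
and an \emph{unordered} set of legs.
By \ref{bc1}, the legs of a nonempty term contain constraints and so are distinct.
Put $E_\al=Y_I\cap\Ga$ if $\al=\Ga$, and $E_\al=0$ for all other $\al$.
If $I$ is a point and $\dim\al=0$, define the 0-chain of \textsf{rigid configurations}
$$\cR_\al=\cZ_\al+\sum_{\Ga\in L}\fb_{\al-\Ga}\cap\Ga.$$
A point of $\fb_{\al-\Ga}\cap\Ga$ is viewed as a constant disk with core $\Ga$ and one leg $\al-\Ga$.

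\begin{lmm}\label{unord_lmm}
We have $\fbb_\al=\cZ_\al^S+E_\al$.
If $I$ is a point and $\dim\al=0$, then, apart from cancelling pairs with $m=3$ and zero core,
the chains $W_\eta$ consist of the points of $\cR_\al$.
A point with $m$ legs occurs $\max(m,1)$ times, each time with its coefficient in $\cR_\al$.
\end{lmm}

\begin{proof}
Suppose $\be_0\ne0$.
By Lemma~\ref{fp_lmm}, $W_\eta^+$ is the oriented open subset of $\cZ_\al^S$ with the given core and legs
on which the legs follow the swept point in the order $\al_1,\ldots,\al_m$.
The $m!$ orders fill this summand of $\cZ^S_\al$ up to a subset of smaller dimension.
In the same way, a point of $\cZ_\al$ with $m\ge1$ legs appears in one $W_\eta$ for each choice of the first leg.

Suppose $\be_0=0$.
The moduli space is then $Y_I$ times a space of marked disks, and all evaluation maps factor through $Y_I$.
The fiber product is thin unless the second factor is a point.
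This leaves three boundary points, or one boundary and one interior point.
In the first case, exchanging the last two legs exchanges two normal spaces of odd rank,
so the terms cancel in pairs by Lemma~\ref{fp_lmm}.
In the second, that lemma gives $W^+_\eta=Y_I\cap\Ga$ and $W_\eta=\fb_{\al-\Ga}\cap\Ga$.
\end{proof}

From now on we represent $\fbb_\al$ by $\cZ_\al^S+E_\al$. For every $\al'\prec\al$,
\begin{equation}\label{mc_e}
\prt\fb_{\al'}=\fbb_{\al'}\quad\text{if }\dim\al'<n-1,\qquad
\fb_{\al'}=\eset\quad\text{if }\dim\al'\ge n-1.
\end{equation}
Only the case $\dim\al'\le-2$ is not contained in \ref{bc1} and \ref{bc2}.
There $\prt\fb_{\al'}=0$ and $\cZ_{\al'}$ has negative dimension.
Also $E_{\al'}=0$, since a constraint of codimension at least $n+1$ misses $Y_I$.

\subsection{The boundary formula}

If $K\neq\eset$, put $\Si_\al=0$.
If $K=\eset$, take the space of stable degree $B$ spheres with one marked point constrained by $Y_I$,
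one by each $\Ga\in L$, and one free.
Let $\Si_\al$ be the sum of their evaluations at the free point over $B\in q_Y^{-1}(\be)$,
with signs $(-1)^{\lr{w_2,B}}$.
The constant spheres contribute $E_\al$ to this sum. Under \eqref{nosph_e}, $\Si_\al=0$.

\begin{prp}\label{bdry_prp}
$\prt\,\fbb_\al=0$ and $\prt(\cZ_\al^D)=\Si_\al-\fbb_\al$.
\end{prp}

\begin{proof}
By \eqref{ins_e}, with the differentiated insertion moved to the end,
$$\prt\cZ_\al=\prt_{\rm nd}\cZ_\al+\prt_{\rm col}\cZ_\al
+\sum_{\al_1+\al_2=\al}\cZ_{\al_1}*\big(\prt\fb_{\al_2}-E_{\al_2}\big),$$
where the first two terms consist of the nodal and collapsed disks.
Here and below $\al_1\ne0$, so that $\al_2\prec\al$.
Let $F$ be $S$ or $D$.

Each insertion on a nodal disk lies on one of its two components.
Such a disk is therefore a pair of members of some $\cZ_{\al_1}$ and $\cZ_{\al_2}$ whose boundaries meet.
After sweeping, we order the pair by putting first the component that carries the swept point.
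By Lemma~\ref{bubble_lmm} and the commutativity of insertions,
$$(\prt_{\rm nd}\cZ_\al)^F=-\sum_{\al_1+\al_2=\al}\big(\cZ_{\al_1}*\cZ_{\al_2}^S\big)^F.$$
Since $\cZ_{\al_2}^S+E_{\al_2}=\fbb_{\al_2}$, we obtain
$$(\prt\cZ_\al)^F=(\prt_{\rm col}\cZ_\al)^F
+\sum_{\al_1+\al_2=\al}\big(\cZ_{\al_1}*(\prt\fb_{\al_2}-\fbb_{\al_2})\big)^F.$$
Every term of the sum is zero. If $\dim\al_2<n-1$, this is \eqref{mc_e}.
Otherwise $\fb_{\al_2}$ is empty and $\codim\fbb_{\al_2}\le0$.
Inserting $\fbb_{\al_2}$ then raises the dimension, while the sweep still factors through $\cZ_{\al_1}^F$;
the term is thin.

On a collapsed disk, meeting a leg $\fb_{\al_i}$ is a condition of codimension $\codim\fb_{\al_i}$,
one more than on other disks. So the terms of $(\prt_{\rm col}\cZ_\al)^F$ with a leg are thin.
A term without legs requires $K=\eset$ and core $\al$.
Its $S$-sweep is thin, because the boundary circle maps to a point.
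Its $D$-sweep is the nonconstant part $\Si_\al-E_\al$ of $\Si_\al$, by Lemma~\ref{bubble_lmm}.

Thus $(\prt\cZ_\al)^S=0$ and $(\prt\cZ_\al)^D=\Si_\al-E_\al$.
Both claims follow from \eqref{sweep_e} and $\prt E_\al=0$.
\end{proof}

If $\dim\al=n-1$, then $\fbb_\al$ is closed of codimension~0.
Intersecting with generic paths shows that $\fbb_\al=c_\al Y_I$ for some $c_\al\in R$, its degree.
Put $c_\al=0$ in all other dimensions. For $\al'\prec\al$, define a chain in $X_I$ by
$$\cO_{\al'}=\cZ_{\al'}^D+\fb_{\al'}.$$

\begin{crl}\label{oc_crl}
$\prt\cO_{\al'}=\Si_{\al'}-c_{\al'}Y_I$ for every $\al'\prec\al$.
\end{crl}

\begin{proof}
By Proposition~\ref{bdry_prp}, $\prt\cO_{\al'}=\Si_{\al'}-(\fbb_{\al'}-\prt\fb_{\al'})$.
By \eqref{mc_e}, the bracket is zero if $\dim\al'<n-1$ and $c_{\al'}Y_I$ if $\dim\al'=n-1$.
If $\dim\al'>n-1$, it factors through $Y_I$ and is thin.
\end{proof}

\subsection{Equivalence of definitions of disk counts}

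Let $I$ be a point and $\dim\al=0$. Write $w(x)\in R$ for the signed coefficient of a point $x$ of $\cR_\al$.
By Lemma~\ref{unord_lmm}, $\lr\al_\Ga$ counts the points of $\cR_\al$ whose core contains $\Ga$. That is,
\begin{equation}\label{ga_e}
\lr\al_\Ga=\cO_{\al-\Ga}\cdot\Ga.
\end{equation}
For a splitting $\al=\al_1+\al_2$ into nonzero triples, the points having $\al_2$ as a leg are counted by
$$\ell(\al_1,\al_2)=(\cZ_{\al_1}^S+E_{\al_1})\cdot\fb_{\al_2}=\fbb_{\al_1}\cdot\fb_{\al_2}.$$
For $p\in K$, we have $\ell(\al-p,p)=\lr\al_p$ and $\ell(p,\al-p)=0$.

If neither $\al_i$ is a point, then $\ell(\al_1,\al_2)=\ell(\al_2,\al_1)$.
Indeed, $\dim\al_1+\dim\al_2=n-3$.
If one of these dimensions is negative, both $\fb_{\al_i}$ are empty by \ref{bc1}.
Otherwise \ref{bc2} applies to both, and \eqref{leib_e} and \eqref{stokes_e} give
$$0=\#\prt(\fb_{\al_1}\cap\fb_{\al_2})=-\ell(\al_1,\al_2)+\ell(\al_2,\al_1).$$
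Let $\La$ be the sum of these linking numbers over the unordered pairs $\{\al_1,\al_2\}$
with neither member a point.
A pair with $\al_1=\al_2$ has no constraints and contributes nothing.

Counting the points of $\cR_\al$ once for each of their legs gives $2\La+\sum_p\lr\al_p$.
By Lemma~\ref{unord_lmm}, a point with $m$ legs has total weight $1-m/2$ in the first sum in \eqref{star_e}.
Therefore
\begin{equation}\label{euler_e}
\lr\al=\#\cR_\al-\La.
\end{equation}

\begin{lmm}\label{count_lmm}
For every additive $R$-valued function $\la$ on triples,
$$\la(\al)\lr\al=\sum_{x\in\cR_\al}w(x)\,\la(\core x)+\sum_{p\in K}\la(p)\lr\al_p.$$
\end{lmm}

\begin{proof}
Apply $\la$ to the splitting \eqref{split_e} of each $x$, multiply by $w(x)$, and sum:
$$\la(\al)\,\#\cR_\al=\sum_{x}w(x)\,\la(\core x)+\sum_{\al_1+\al_2=\al}\la(\al_2)\,\ell(\al_1,\al_2).$$
By the symmetry of $\ell$ and $\la(\al_1)+\la(\al_2)=\la(\al)$,
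the last sum is $\la(\al)\La+\sum_p\la(p)\lr\al_p$. Now use \eqref{euler_e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv_thm}\ref{eq_it}]
Let $\la$ be 1 on the triples containing a chosen constraint and 0 on the others.
If the constraint is $p\in K$, it lies in no core, and Lemma~\ref{count_lmm} reads $\lr\al=\lr\al_p$.
If it is $\Ga\in L$, the lemma reads $\lr\al=\lr\al_\Ga$.
\end{proof}

\subsection{Pseudo-isotopies and invariance of disk counts}

\begin{proof}[Proof of Theorem~\ref{inv_thm}\ref{inv_it}]
Take a bounding chain on $\al$ over $[0,1]$.
The chains $\fbb$ and $\cO$ restrict at the endpoints to the corresponding chains for the two given bounding chains.

If $\dim\al=n-1$, let $p$ be a generic path from end to end of $Y_I$.
Then $\prt(\fbb_\al\cap p)=0$ by Proposition~\ref{bdry_prp}, so the two degrees agree by \eqref{stokes_e}.

Suppose $\dim\al=0$ and \eqref{nosph_e} holds.
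By part~\ref{eq_it}, it suffices to compare any one of the counts.
If $K$ contains a point $p$, apply the previous paragraph to $\al-p$.
If $L$ contains some $\Ga$, then $\Si_{\al-\Ga}=0$ and Corollary~\ref{oc_crl} gives
$$\prt(\cO_{\al-\Ga}\cap\Ga)=-c_{\al-\Ga}\,Y_I\cap\Ga.$$
This vanishes, since $c_{\al-\Ga}\neq0$ forces $\codim\Ga=n+1$, and then $\Ga$ misses $Y_I$.
By \eqref{stokes_e} and \eqref{ga_e}, the two values of $\lr\al_\Ga$ agree.
Finally, if $K=L=\eset$, there are no legs and $\mu(\be)=3-n\le0$.
Then $\cM(\be)$ is empty and both counts are zero.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}

In this section $I$ is a point and $(\be,k)$ is admissible.
Symmetry and \ref{ogw1} are immediate, since $L$ is a set and $\lr\al=0$ unless $\dim\al=0$.
In each of the other identities, the two sides are subject to the same dimension condition,
which we assume to hold.

\subsection{Multilinearity and Properties \ref{ogw2}--\ref{ogw5}}

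Let $\al=(\be,K,L)$, with $|K|=k$ and $L$ dual to $\ga_1,\ldots,\ga_l$.
Let $\Ga$ be dual to a further class $\ga$, and take a bounding chain on $\al+\Ga$.
By \eqref{nosph_e} and Corollary~\ref{oc_crl}, $\prt\cO_\al=-c_\al Y$.
So $\cO_\al$ has a class in $H_*(X;R)$ if $\deg\ga\ne n+1$, and in $H_{n+1}(X,Y;R)$ if $\deg\ga=n+1$.
By Theorem~\ref{inv_thm}\ref{eq_it} and \eqref{ga_e},
\begin{equation}\label{pair_e}
\lr{\ga,\ga_1,\ldots,\ga_l}_{\be,k}=\cO_\al\cdot\Ga=\lr{\ga,[\cO_\al]}.
\end{equation}

\begin{proof}[Proof of multilinearity]
Suppose $\ga=a'\ga'+a''\ga''$, with the three classes of one degree and dual to $\Ga,\Ga',\Ga''$.
A bounding chain on $\al+\Ga+\Ga'+\Ga''$ restricts to bounding chains on $\al+\Ga$, $\al+\Ga'$, and $\al+\Ga''$
with the same $\cO_\al$. The right side of \eqref{pair_e} is linear in $\ga$.
\end{proof}

\begin{proof}[Proof of \ref{ogw2}]
If $\be=0$, then $K$ contains a point $p$ by \eqref{nosph_e}.
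The family $\cZ_{\al-p}$ is empty, since its cores would have positive area.
Thus $\lr\al=\lr\al_p=\deg E_{\al-p}$.
This is zero unless $\al-p$ is a single constraint $\Ga_1$,
in which case it is $\deg(Y\cap\Ga_1)=\lr{\ga_1,{\rm pt}}$.
\end{proof}

\begin{proof}[Proof of \ref{ogw3}]
Take $\Ga=X$ in \eqref{pair_e}. Then $\dim\al=-2$, so $\cZ_\al$ is empty and $\cO_\al\cdot X=\#\fb_\al$.
By \ref{bc1}, this is 1 if $\al$ is a point and 0 otherwise.
\end{proof}

\begin{proof}[Proof of \ref{ogw4}]
Take $\Ga\subset X-Y$ dual to $\ga_0$. Then $\dim\al=0$ and $\Ga$ misses $\fb_\al$.
A disk of degree $\be_0$ has intersection number $\lr{\ga_0,\be_0}$ with $\Ga$.
With $\la(\be',K',L')=\lr{\ga_0,\be'}$, Lemma~\ref{count_lmm} gives
$$\cO_\al\cdot\Ga=\sum_{x\in\cR_\al}w(x)\,\la(\core x)=\lr{\ga_0,\be}\lr\al.\qedhere$$
\end{proof}

\begin{proof}[Proof of \ref{ogw5}]
Take $\Ga=\prt\Delta$, so that $\dim\al=n-1$.
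We have $\Delta\cdot Y=1$ and hence $Y\cdot\Delta=-1$.
Applying \eqref{leib_e} and \eqref{stokes_e} to $\cO_\al\cap\Delta$ gives
$$\cO_\al\cdot\prt\Delta=\prt\cO_\al\cdot\Delta=-c_\al\,Y\cdot\Delta=c_\al.$$
If the bounding chain is restricted from one on $\al+\Ga+p$,
then $c_\al=\lr{\al+p}_p=\lr{\ga_1,\ldots,\ga_l}_{\be,k+1}$.
\end{proof}

\subsection{Properties \ref{ogw6} and \ref{ogw7}}

\begin{proof}[Proof of \ref{ogw6} and \ref{ogw7}]
With $\al$ as above and $p\in K$, we have $\lr\al=\lr\al_p=c_{\al-p}$.
Passing to homology in Corollary~\ref{oc_crl} gives
$$\lr\al\,[Y]_X=[\Si_{\al-p}]\in H_n(X;R).$$
If $k\ge2$, then $\al-p$ contains a point and $\Si_{\al-p}=0$. This is \ref{ogw7}.
If $k=1$, evaluate $\ga_0$ on both sides.
By the definition of the closed invariants, $\lr{\ga_0,[\Si_{\al-p}]}$ is the sum in \ref{ogw6}.
\end{proof}

\section{Orientations}

\subsection{Fiber products}\label{fp_subs}

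For maps $f\colon P\to M$ and $g\colon A\to M$, the convention of \cite[Section~5.1]{Ch1} is that
$$T(P\times_{\rm fb}A)\oplus TM=TP\oplus TA,$$
where the right side maps onto $TM$ by $dg-df$.
For several constraints, $A$ and $M$ are the products of their domains and targets, boundary constraints first.
The signs $\epsilon_m$ convert this convention into \eqref{or_e}.

\begin{lmm}\label{fp_lmm}
Let $V$ be a tangent space of $W_\eta$ or $W^+_\eta$, and $\M$ the moduli space in its definition. Then
\begin{equation}\label{fp_e}
V\oplus N_{\fb_{\al_1}}\oplus\dots\oplus N_{\fb_{\al_m}}\oplus\bigoplus_{\Ga\in L_0}N_\Ga=T\M.
\end{equation}
If $\be_0\ne0$, then $W_\eta$ and $W_\eta^+$ are oriented as open subsets of $\cZ_\al$ and $\cZ_\al^S$.
\end{lmm}

\begin{proof}
List the constraints as $A_1,A_2,\ldots$, with dimensions $a_i$, codimensions $c_i$, and normal spaces $N_i$.
Orient $V$ by \eqref{fp_e}, so that
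$$T\M\oplus\bigoplus_i TA_i=V\oplus\bigoplus_i N_i\oplus\bigoplus_i TA_i.$$
The map $dg-df$ identifies the summands after $V$ with $\bigoplus_i(TA_i\oplus N_i)$.
Up to a triangular change of basis, it is $-1$ on each $N_j$ and moves $TA_i$ past the $N_j$ with $j\ge i$.
Its sign is thus $(-1)^e$, where
$$e=\sum_jc_j+\sum_{i\le j}a_ic_j.$$
The $c_j$ are odd for $j\le m$ and even for $j>m$.
For $i\le m$, $a_i\equiv\dim I$ mod~2.
So $e\equiv m$ if $I$ is a point, and $e\equiv m+\binom{m+1}2\equiv\binom m2$ if $I=[0,1]$.
Hence $(-1)^e=\epsilon_m$, which proves \eqref{fp_e}.

If $\be_0\neq0$, substitute \eqref{marked_e} below for $T\M$.
Pair each normal space with the tangent space at its marked point, starting from the last.
Each pair has even rank, so no sign appears.
The result is the orientation of the iterated insertion.
\end{proof}

\subsection{Moduli spaces}\label{ms_subs}

The relative OSpin-structure orients the index $\ind u$ of the linearized Cauchy-Riemann operator
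at each disk map $u$.
Let $F_u$ be the index for sections vanishing at a boundary point with image $y$,
oriented by $\ind u=T_yY\oplus F_u$. Its rank is the Maslov index, which is even.
We use three standard properties of these orientations;
see \cite[Section~8.1 and Lemma~8.3.5]{FOOO}, \cite[Sections~7.2, 7.3]{CZ}, and,
for the sign in the last one, also \cite{ST1}.
\begin{enumerate}[label=(O\arabic*),leftmargin=*,itemsep=0pt]
\item If $u$ is constant, then $\ind u=T_yY$.
\item\label{o2} If $u$ is glued from $u_1$ and $u_2$ at a boundary node, then $F_u=F_{u_1}\oplus F_{u_2}$.
\item\label{o3} If $u$ is glued from a constant disk and a sphere of degree $B$, then $F_u$ is
the index on the sphere for sections vanishing at the node,
with $(-1)^{\lr{w_2,B}}$ times its complex orientation.
\end{enumerate}

Parametrizing a disk amounts to choosing the boundary and interior points that correspond to 1 and~0.
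We accordingly orient $\cM(\be)$ and the marked spaces, for $\be\ne0$, by
\begin{gather}
T\cM(\be)\oplus TS^1\oplus T\D=TI\oplus\ind u,\label{unmarked_e}\\
T\M_{m,l}(\be)=T\cM(\be)\oplus T_{x_1}S^1\oplus\dots\oplus T_{x_m}S^1\oplus(T\D)^{\oplus l}.\label{marked_e}
\end{gather}
The spaces $\M_{1,1}(0)$ and $\M_{3,0}(0)$ are oriented as $Y_I$.
These are the orientations of \cite[Section~5.2]{Ch1}.

\subsection{Disk and sphere bubbling strata}

Let $\M^\C_1(B)$ be the space of simple degree $B$ spheres over $I$ with one marked point.
It is oriented by $TI$ followed by the complex orientation.

\begin{lmm}\label{bubble_lmm}
As parts of $\prt\cM(\be)$, the nodal disks with components of degrees $\be_1,\be_2$ and
the collapsed disks of degree $B$ are oriented as
$$-\,\cM(\be_1)^S\cap\cM(\be_2)^S\qquad\text{and}\qquad(-1)^{\lr{w_2,B}}\,\M_1^\C(B)\cap Y_I.$$
The first orientation does not depend on the order of the two components.
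\end{lmm}

\begin{proof}
The last claim follows from \eqref{leib_e}, since $\cM(\be_i)^S$ has even codimension in $Y_I$.

Add two interior marked points, one on each component in the nodal case.
This adds $(T\D)^{\oplus2}$ to every space and changes no sign.
Parametrize each smooth disk so that $z_1=0$ and $z_2=r\in(0,1)$.
If we add a boundary point $e^{i\phi}$ and rotate it to~1, then $z_2$ becomes $re^{-i\phi}$.
Hence $T_{z_2}\D=\R(-\prt_r)\oplus TS^1$. By \eqref{unmarked_e} and \eqref{marked_e},
$$T\M_{0,2}(\be)\oplus TS^1=TI\oplus\ind u\oplus T_{z_2}\D,
\qquad\text{so}\qquad T\M_{0,2}(\be)=TI\oplus\ind u\oplus\R(-\prt_r).$$
The node forms as $r\to1$, and the boundary collapses as $r\to0$.
By \eqref{or_e}, the boundary orientation is therefore $-(TI\oplus\ind u)$ at the first end and
$+(TI\oplus\ind u)$ at the second.

At the first end, \eqref{unmarked_e} gives $T\cM(\be_i)^S\oplus T\D=TY_I\oplus F_{u_i}$. By \ref{o2},
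$$T\big(\cM(\be_1)^S\cap\cM(\be_2)^S\big)\oplus(T\D)^{\oplus2}
=TY_I\oplus F_{u_1}\oplus F_{u_2}=TI\oplus\ind u.$$
At the second end, $T\M_1^\C(B)\oplus(T\D)^{\oplus2}$ is the tangent space to the parametrized spheres.
It is $TX_I\oplus F_u$ with the complex orientation on $F_u$.
Intersecting with $Y_I$ replaces $TX_I$ by $TY_I$.
By \ref{o3}, the result is $(-1)^{\lr{w_2,B}}(TI\oplus\ind u)$.
\end{proof}

\begin{thebibliography}{FOOO}

\bibitem[Ch1]{Ch1} X.~Chen,
\emph{A geometric depiction of Solomon-Tukachinsky's construction of open GW-invariants},
Peking Math.~J.~5 (2022), 279--348. Numbering refers to arXiv:1912.04119.

\bibitem[Ch2]{Ch2} X.~Chen,
\emph{Solomon-Tukachinsky's vs.~Welschinger's open Gromov-Witten invariants of symplectic sixfolds},
arXiv:1912.05437.

\bibitem[CZ]{CZ} X.~Chen and A.~Zinger,
\emph{Spin/Pin-Structures and Real Enumerative Geometry}, World Scientific; arXiv:1905.11316.

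\bibitem[Fu1]{Fu1} K.~Fukaya,
\emph{Application of Floer homology of Lagrangian submanifolds to symplectic topology},
in Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006, 231--276.

\bibitem[Fu2]{Fu2} K.~Fukaya,
\emph{Counting pseudo-holomorphic discs in Calabi-Yau 3-folds},
Tohoku Math.~J.~63 (2011), 697--727.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono,
\emph{Lagrangian Intersection Floer Theory: Anomaly and Obstruction},
AMS/IP Stud.~Adv.~Math.~46, 2009.

\bibitem[HH]{HH} A.~Hirschi and K.~Hugtenburg,
\emph{Open Gromov-Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem[Ia]{Ia} V.~Iacovino,
\emph{Open Gromov-Witten theory on Calabi-Yau three-folds II}, arXiv:0908.0393.

\bibitem[La]{La} L.~Lazzarini,
\emph{Relative frames on $J$-holomorphic curves}, J.~Fixed Point Theory Appl.~9 (2011), 213--256.

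\bibitem[MS]{MS} D.~McDuff and D.~Salamon,
\emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., AMS Colloq.~Publ.~52, 2012.

\bibitem[ST1]{ST1} J.~Solomon and S.~Tukachinsky,
\emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov-Witten axioms},
J.~Symplectic Geom.~20 (2022).

\bibitem[ST2]{ST2} J.~Solomon and S.~Tukachinsky,
\emph{Point-like bounding chains in open Gromov-Witten theory},
Geom.~Funct.~Anal.~31 (2021), 1245--1320.

\bibitem[ST3]{ST3} J.~Solomon and S.~Tukachinsky,
\emph{Relative quantum cohomology}, arXiv:1906.04795.

\bibitem[We]{We} J.-Y.~Welschinger,
\emph{Open Gromov-Witten invariants in dimension six}, Math.~Ann.~356 (2013), 1163--1182.

\bibitem[Zi]{Zi} A.~Zinger,
\emph{Pseudocycles and integral homology}, Trans.~Amer.~Math.~Soc.~360 (2008), 2741--2765.

\end{thebibliography}

\end{document}
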